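\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
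\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Chow rings of moduli spaces of Prym and spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rational Chow rings of the moduli spaces $\cR_g$ of Prym curves and $\cS_g^+$ of even spin curves are tautological if and only if $g\leq 6$. For Prym curves the new cases are $g=5,7,9,11,13,15$. The case $g=7$ answers a question of Carasca and Redigolo, whose results we quote for $g=3,4,6$. In odd genus the non-tautological cycles are components of the hyperelliptic locus. We pass from Prym to spin curves by a finite Fourier transform, which also decides the question for odd spin curves in every genus other than $7$, $8$ and $10$.
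\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mumford \cite{Mum83} introduced the classes $\kappa_i$ on $\cM_g$ and asked how much of the rational Chow ring they generate. When they generate all of it, the ring is called \emph{tautological}. This is so for $g\leq 9$ (see \cite{CL789} and its references), and it fails for $g=12$ \cite{vZ} and for $g\geq 16$ \cite{ACC}. The question makes sense on every finite \'etale cover of $\cM_g$. The classical covers are the space $\cR_g$ of curves with a line bundle $\eta$ of order two, and the spaces $\cS_g^+$ and $\cS_g^-$ of curves with an even or an odd theta characteristic. Carasca and Redigolo showed that $A^*(\cR_g)$ is tautological for $g=3,4,6$ \cite{CR6}, and that it is not for even $g\geq 8$ \cite{CR8}. In the introduction of \cite{CR6} they ask whether the first failure occurs in genus $7$ or in genus $8$.

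In this paper we show that it occurs in genus $7$, and we settle all the remaining genera for $\cR_g$ and $\cS_g^+$. The hyperelliptic locus in $\cM_g$ has tautological class, but its preimage in $\cR_g$ is reducible, and the individual components behave differently. We denote them by $\RH_g^k$, for $1\leq k\leq (g+1)/2$. On $\RH_g^k$, the bundle $\eta$ is the difference of two disjoint sets of $k$ Weierstrass points.

\begin{theorem*}
Let $g\geq 2$.
\begin{enumerate}
\item Each of the rings $A^*(\cR_g)$ and $A^*(\cS_g^+)$ is tautological if and only if $g\leq 6$.
\item The ring $A^*(\cS_g^-)$ is tautological for $g\leq 6$, and it is not for $g=9$ and for $g\geq 11$.
\item For odd $g\geq 7$, the class $[\RH_g^k]$ is tautological if and only if $k=1$.
\end{enumerate}
In each of the negative cases, the cycles we exhibit are non-tautological even in cohomology. Moreover, for every $g$ there is an isomorphism of graded $A^*(\cM_g)$-modules
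\[A^*(\cS_g^+)\oplus A^*(\cS_g^-)\simeq A^*(\cR_g)\oplus A^*(\cM_g).\]
\end{theorem*}

The statements about $\cR_3$, $\cR_4$ and $\cR_6$ are quoted from the preprint \cite{CR6}, and those about spin curves in these three genera are deduced from them. Everything else is proved here. We do not decide the cases of $\cS_7^-$, $\cS_8^-$ and $\cS_{10}^-$.

\subsection{Strategy of proof}
A class on $\cR_g$ can be extended to the space of admissible covers and then restricted to a boundary stratum. The result is independent of the extension if the normal line bundles of the stratum are torsion. We use strata of curves with two components, on which the hyperelliptic and bielliptic loci cut out sums of graphs of automorphisms. A holomorphic form of top degree detects these sums.

For the hyperelliptic locus the two components are rational, and the corresponding stratum of $\ol\cM_g$ has no such forms. The stratum of admissible covers does have them. If the cover is branched at four nodes, then its components are elliptic curves, and the gluing data at the other nodes are points on these curves. In genus $7$, the resulting $5$-form is the one attached to the cusp form of weight $6$ for $\Gamma(2)$.

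In genus $5$ we stratify by gonality and by the very ampleness of $K_C\otimes\eta$. We describe each stratum by equations whose coefficients can be chosen freely.

Finally, the parity of $\theta\otimes\eta$ is the kernel of an invertible correspondence between spin structures $\theta$ and two-torsion line bundles $\eta$. It transfers both kinds of result to $\cS_g^\pm$.

\subsection{Relation to previous work}
Graber and Pandharipande \cite{GP} first detected non-tautological classes by restricting a locus of double covers to a diagonal in the boundary. Van Zelm \cite{vZ} carried this over to $\cM_{12}$. The use of holomorphic forms to control the interior is due to Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini \cite{ACC}. By pullback, their results cover $\cR_g$ and $\cS_g^\pm$ for $g=12$ and $g\geq 16$. The case of $\cR_g$ for even $g\geq 8$, with the cycle that we use, is the main result of \cite{CR8}; we recover it because our argument for spin curves needs the precise pairing. Restricting a class from an open set to its complement, modulo the Chern class of the normal bundle, is part of the patching lemma of Di Lorenzo and Vistoli \cite[Lemma 3.4]{DLV}.

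The Prym map sends $\RH_7^2$ to $\mathcal A_1\times\mathcal A_5$, whose class in $A^5(\mathcal A_6)$ is non-tautological by Canning, Oprea and Pandharipande \cite{COP}. We do not use their theorem. The case of $\cS_5^-$ is treated by Carasca \cite{Car} with a different method. The equality of permutation characters of $\mathrm{Sp}_{2g}(\mathbb F_2)$ behind our Fourier transform is known in group theory \cite{Ing}.

\subsection{Organization of the paper}
Section \ref{sec:fourier} introduces the Fourier transform and computes it on loci of curves with an involution. Section \ref{sec:nontaut} constructs the non-tautological classes (Theorem \ref{thm:nontaut}). Section \ref{sec:five} computes the Chow ring of $\cR_5$ (Theorem \ref{thm:five}) and completes the proof of the main theorem.

\subsection{Conventions}
All moduli spaces are stacks over $\CC$. Chow groups have rational coefficients and cohomology has complex coefficients. We write $K$ for the canonical bundle of a curve $C$, and we often omit the symbol $\otimes$ between line bundles. A class on a finite \'etale cover of $\cM_g$ is \emph{tautological} if it is a polynomial in the $\kappa_i$ on each connected component.

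\section{A Fourier transform between spin and Prym curves}\label{sec:fourier}

\subsection{Correspondences}\label{sub:corr}
Let $X$ and $X'$ be finite \'etale covers of $\cM_g$, and let $p,p'$ be the projections from $X\times_{\cM_g}X'$. A locally constant function $e$ on the fibre product defines an operator $\gamma\mapsto p'_*(e\cdot p^*\gamma)$, on Chow groups and on cohomology. This operator preserves degrees and is linear over the classes from $\cM_g$. It therefore preserves tautological classes. Composition of operators corresponds to multiplication of matrices on the fibres over $\cM_g$.

For a theta characteristic $\theta$, put $e(\theta)=(-1)^{h^0(\theta)}$. This sign is constant in families, and for $\eta,\zeta\in\Pic(C)[2]$ it satisfies
\begin{equation}\label{eq:RM}
e(\theta)\,e(\theta\eta)\,e(\theta\zeta)\,e(\theta\eta\zeta)=\langle\eta,\zeta\rangle,
\end{equation}
where $\langle\,,\rangle$ is the Weil pairing \cite{Mum71}. The cover of $\cM_g$ with fibre $\Pic(C)[2]$ is $\cR_g\sqcup\cM_g$.

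\begin{proposition}\label{prop:fourier}
The function $e(\theta\eta)$ defines an isomorphism
\[\mathsf F\colon A^*(\cS_g^+\sqcup\cS_g^-)\longrightarrow A^*(\cR_g\sqcup\cM_g),\]
and likewise in cohomology. Both $\mathsf F$ and its inverse preserve tautological classes.
\end{proposition}

\begin{proof}
By \eqref{eq:RM},
\[\sum_\eta e(\theta\eta)\,e(\theta\zeta\eta)=e(\theta)\,e(\theta\zeta)\sum_\eta\langle\eta,\zeta\rangle,\]
which is $4^g$ if $\zeta$ is trivial and zero otherwise. So the inverse of the square matrix $(e(\theta\eta))$ is $4^{-g}$ times its transpose.
\end{proof}

\subsection{Curves with an involution}
Let $g\geq 6$ and $h\in\{0,1\}$, and set
\[n=g+1-2h,\qquad d=g-2+h=\dim\cM_{h,n}.\]
The curves admitting a double cover $\pi\colon C\to D$ of a curve of genus $h$ form an irreducible closed substack $\cB_h\subset\cM_g$ of codimension $d$. The covering involution $\iota$ is unique, and it has $2n$ fixed points.

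The map $\pi^*$ is injective on line bundles. The $\iota$-invariant line bundles on $C$ are those of the form $\pi^*M(S)$, where $S$ is a set of fixed points. The bundle determines $S$ up to complement: $S$ consists of the fixed points at which one of the two involutions lifting $\iota$ acts by $-1$. Tensor product corresponds to symmetric difference of sets.

\begin{definition}
For $0\leq k\leq n/2$, let $\cB_h^k\subset\cR_g$ be the locus over $\cB_h$ where $\eta\simeq\pi^*M(S)$ with $|S|=2k$. Thus $\cB_0^k=\RH_g^k$ for $k\geq 1$, and $\cB_0^0$ is empty. For a function $\varphi$ on $\{0,\ldots,n\}$ with $\varphi(k)=\varphi(n-k)$, we put
\[\cB_h(\varphi)=\sum_{0\leq k\leq n/2}\varphi(k)\,[\cB_h^k].\]
For $s\equiv n\pmod 2$, let $\Theta_h^s$ be the cycle over $\cB_h$ on the spin moduli space whose multiplicity at $(C,\theta)$ is the number of pairs $(M,S)$ with $\theta\simeq\pi^*M(S)$ and $|S|=s$.
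\end{definition}

\begin{lemma}\label{lem:transform}
The cycle $\Theta_h^s$ lies on $\cS_g^+$ if $(n-s)/2$ is even, and on $\cS_g^-$ otherwise. The restriction of $\mathsf F(\Theta_h^s)$ to $\cR_g$ is $\pm4^h\,\cB_h(\varphi_s)$, where $\varphi_s(k)$ is the coefficient of $x^s$ in
\[(-1)^k(1-x)^{2k}(1+x)^{2n-2k}.\]
\end{lemma}

\begin{proof}
If $\theta=\pi^*M(S)$ is a theta characteristic, then $\pi_*\theta=M\oplus K_DM^{-1}$. Hence
\begin{equation}\label{eq:parity}
h^0(\theta)=h^0(M)+h^1(M)\equiv\chi(M)=\tfrac12(n-|S|)\pmod 2.
\end{equation}
This proves the first claim. For each $S$ with $|S|=s$, the possible bundles $M$ form a torsor under $\Pic(D)[2]$.

The multiplicity of $\mathsf F(\Theta_h^s)$ at $(C,\eta)$ is the sum of $e(\theta\eta)$ over all pairs $(M,S)$. By \eqref{eq:RM} and \eqref{eq:parity}, twisting $M$ by $\zeta\in\Pic(D)[2]$ multiplies the summand by $\langle\pi^*\zeta,\eta\rangle=\langle\zeta,\Nm\eta\rangle$. If $\eta$ is not invariant, then $\pi^*\Nm\eta=\eta\otimes\iota^*\eta$ is non-trivial, and the sum vanishes. If $\eta=\pi^*M'(S')$ with $|S'|=2k$, then by \eqref{eq:parity} the sum is
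\[4^h(-1)^{(n-s)/2+k}\sum_{|S|=s}(-1)^{|S\cap S'|}=4^h(-1)^{(n-s)/2}\varphi_s(k).\qedhere\]
\end{proof}

\section{Non-tautological classes for $g\geq 7$}\label{sec:nontaut}

In this section we construct linear functionals that vanish on tautological classes, and we evaluate them on the cycles $\cB_h(\varphi)$. We keep the notation $h,n,d$.

\subsection{A boundary stratum}
Let $\ol\cR_g$ be the stack of connected admissible $\ZZ/2$-covers $\wt C\to C$ of stable curves of genus $g$. It is a smooth and proper Deligne--Mumford stack with normal crossings boundary \cite{ACV}. The local branches of the boundary correspond to the nodes of $C$, and their equations are the smoothing parameters of the nodes of $\wt C$. The interior is a $\mu_2$-gerbe over $\cR_g$, and we identify their Chow groups and their cohomology.

\begin{construction}\label{con:N}
Choose a dense open subscheme $U\subset\cM_{h,n}$ such that:
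\begin{enumerate}
\item[(a)] for $(D,p_1,\ldots,p_n)\in U$, no non-trivial automorphism of $D$ preserves the set $\{p_1,\ldots,p_n\}$;
\item[(b)] the $n$ cotangent line bundles are trivial on $U$, and $\kappa_j|_U=0$ for all $j>0$.
\end{enumerate}
Fix a proper subset $B\subset\{1,\ldots,n\}$ of even cardinality $b$. Let $N\to U$ parametrise connected double covers $\wt D\to D$ branched exactly at the $p_i$ with $i\in B$, together with a point $\wt p_i$ over $p_i$ for each $i\notin B$. These objects have no automorphisms, so $N$ is a scheme, finite and \'etale over $U$.

The group $\{\pm1\}^{B^c}$ acts on $N$ by replacing some of the $\wt p_i$ with their conjugates. Its quotient by $\pm(1,\ldots,1)$ acts freely. Let $\Gamma_\epsilon\subset N\times N$ be the graph of $\epsilon$, and put
\[k(\epsilon)=b/2+\#\{i:\epsilon_i=-1\}.\]
Given two points of $N$, glue the two covers by matching the ramification points, the points $\wt p_i$, and their conjugates. This defines a morphism
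\[\xi\colon N\times N\longrightarrow\ol\cR_g,\]
which is \'etale over the stratum of curves with $n$ nodes.
\end{construction}

\begin{lemma}\label{lem:vanishing}
If the restriction of $\gamma\in H^{2d}(\ol\cR_g)$ to $\cR_g$ is tautological, then $\xi^*\gamma=0$.
\end{lemma}

\begin{proof}
The $\kappa$-classes extend to $\ol\cR_g$ and are additive under gluing, so $\xi^*\kappa_j=0$ for $j>0$ by (b). We may therefore assume that $\gamma$ vanishes on $\cR_g$. By \cite[Corollaire 8.2.8]{Del}, it is then the pushforward of a class $\beta$ on the normalisation of the boundary.

The pullback of this normalisation along $\xi$ consists of $n$ copies of $N\times N$, one for each node. The excess intersection formula gives $\xi^*\gamma=\sum_i c_1(\cN_i)\,\beta_i$. Here $\beta_i$ is the pullback of $\beta$ to the $i$-th copy, and $\cN_i$ is the normal line bundle of the $i$-th branch. Either $\cN_i$ or its square is the product of the two tangent lines at $p_i$. Thus $c_1(\cN_i)=0$ by (b).
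\end{proof}

\begin{lemma}\label{lem:graphs}
We have $\xi^*[\ol{\cB_h^k}]=\sum[\Gamma_\epsilon]$, where the sum is over the $\epsilon\in\{\pm1\}^{B^c}/\pm1$ with $k(\epsilon)\in\{k,n-k\}$.
\end{lemma}

\begin{proof}
Suppose that $\xi(x,y)=(\wt C\to C)$ lies in the closure of $\cB_h^k$. On $\cB_h^k$ the involution $\iota$ lifts to the double cover. Since $\ol\cR_g$ has finite inertia, the involution and its lift specialise to $\wt C\to C$. The dimension of $H^1(\cO_C)^\iota$ is constant in families, so $C/\iota$ has arithmetic genus $h$. In particular $\iota$ is non-trivial, and by (a) it exchanges the two components. If it transposes $m$ pairs of nodes, then $C/\iota$ has genus $h+m$. Hence $\iota$ fixes every node. Its lift identifies the two double covers, so $y=\epsilon x$ for some $\epsilon$.

Now consider a point $(x,\epsilon x)$. The curve $\wt C$ consists of two copies of $\wt D$. Its automorphism group as a $\ZZ/2$-cover is generated by the deck transformation and by the involution $\wt\iota$ exchanging the copies. The deck transformation acts trivially on the universal deformation space $V$. So a smooth fibre over $V$ lies in some $\cB_h^k$ exactly when it lies over the fixed locus $V^{\wt\iota}$.

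The involution $\wt\iota$ exchanges the two factors of the tangent space to $N\times N$, and it acts trivially on the $n$ smoothing directions. Thus $V^{\wt\iota}$ is smooth of codimension $d$, and it meets $N\times N$ transversally along $\Gamma_\epsilon$.

It remains to find the value of $k$ on the smooth fibres over $V^{\wt\iota}$. Near a node, the family is $zw=t$, and $\iota$ exchanges $z$ and $w$. It has two fixed points $z=w=\pm\sqrt t$, and these account for all $2n$ fixed points. We count those whose two preimages are exchanged by $\wt\iota$.

If $i\notin B$, the cover is trivial near the node, and $\wt\iota$ exchanges the sheets exactly when $\epsilon_i=-1$. The node contributes two points in that case, and none otherwise. If $i\in B$, the cover is $uv=s$ with $(z,w,t)=(u^2,v^2,s^2)$, and $\wt\iota$ exchanges $u$ and $v$. It fixes the points over $z=w=s$ and exchanges those over $z=w=-s$, so the node contributes one point. The total is $2k(\epsilon)$.
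\end{proof}

For $T\subseteq B^c$ of even cardinality, put $\chi_T(\epsilon)=\prod_{i\in T}\epsilon_i$.

\begin{proposition}\label{prop:functional}
Suppose that a dense open subset of $N$ carries a non-zero square-integrable holomorphic $d$-form $\omega$ with $\epsilon^*\omega=\chi_T(\epsilon)\,\omega$ for all $\epsilon$. Then there is a linear functional $\Phi$ on the image of $H^{2d}(\ol\cR_g)\to H^{2d}(\cR_g)$ which vanishes on tautological classes and satisfies
\begin{equation}\label{eq:Phi}
\Phi(\cB_h(\varphi))=\sum_{\epsilon\in\{\pm1\}^{B^c}}\chi_T(\epsilon)\,\varphi(k(\epsilon)).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ol N$ be a smooth projective compactification of $N$ with simple normal crossings boundary. Being square-integrable, $\omega$ extends holomorphically to $\ol N$. On $H^{2d}(\ol N\times\ol N)$ define
\[\Psi(\alpha)=\int_{\ol N\times\ol N}\alpha\wedge\mathrm{pr}_1^*\omega\wedge\mathrm{pr}_2^*\ol\omega.\]
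The kernel of restriction to $N\times N$ is spanned by pushforwards from $\Delta\times\ol N$ and $\ol N\times\Delta$, where $\Delta$ is a boundary divisor. Since $\dim\Delta<d$, the form $\omega$ restricts to zero on $\Delta$. So $\Psi(\alpha)$ depends only on $\alpha|_{N\times N}$.

For $\gamma\in H^{2d}(\ol\cR_g)$, the class $\xi^*\gamma$ has weight $2d$, so it extends to $\ol N\times\ol N$. By Lemma \ref{lem:vanishing}, the number $\Psi(\xi^*\gamma)$ depends only on $\gamma|_{\cR_g}$, and it is zero if this restriction is tautological. Finally,
\[\Psi([\Gamma_\epsilon])=\chi_T(\epsilon)\int_N\omega\wedge\ol\omega,\]
and the integral is non-zero. After rescaling, \eqref{eq:Phi} follows from Lemma \ref{lem:graphs}.
\end{proof}

\subsection{Holomorphic forms}
We write $|dx|^2$ for Lebesgue measure on $\CC$, and $\ll$ for an inequality up to a constant factor. Set
\[J(\mu)=\int_\CC\frac{|dx|^2}{|x(x-1)(x-\mu)|}.\]
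This function is continuous on $\CC\smallsetminus\{0,1\}$ and grows logarithmically at $0$. It satisfies $J(1-\mu)=J(\mu)$ and $J(1/\mu)=|\mu|J(\mu)$. Therefore
\begin{equation}\label{eq:J}
J(\mu)\ll\frac{1+\bigl|\log|\mu|\bigr|+\bigl|\log|1-\mu|\bigr|}{1+|\mu|}.
\end{equation}

\begin{lemma}\label{lem:forms}
A form as in Proposition \ref{prop:functional} exists in the following cases, where $t=|T|$:
\begin{enumerate}
\item[(i)] $g\geq 7$ is odd and $(h,b,t)=(0,4,g-3)$;
\item[(ii)] $g\geq 8$ is even and $(h,b,t)=(1,0,0)$;
\item[(iii)] $g\geq 12$ is even and $(h,b,t)=(1,2,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put the branch points at $0,1,\infty,\lambda$. Then $\wt D$ is the curve $y^2=x(x-1)(x-\lambda)$, and the points $\wt p_i=(x_i,y_i)$ are defined up to a common sign of the $y_i$. Since $g-3$ is even, the form
\[\omega=d\lambda\wedge\bigwedge_{i\notin B}\frac{dx_i}{y_i}\]
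is defined on $N$. Its character is $\chi_{B^c}$. Its squared norm is a constant multiple of $\int J(\lambda)^{g-3}|d\lambda|^2$, which converges by \eqref{eq:J}.

(ii) Write $D=\CC/(\ZZ+\tau\ZZ)$ with origin $p_1$, and let $z_i$ be the coordinate of $p_i$. The cover $\wt D$ is a $\Gamma_0(2)$-structure on $D$. This group has a cusp form of weight $8$ and a modular form of weight $2$, hence a non-zero cusp form $F$ of weight $g=n+1$. Take
\[\omega=F(\tau)\,d\tau\wedge dz_2\wedge\cdots\wedge dz_n.\]
It does not depend on the $\wt p_i$, and its norm is a constant multiple of the Petersson norm of $F$.

(iii) Let $B=\{1,2\}$. The cover is determined by a point $o\in D$ with $2o\sim p_1+p_2$. With origin $o$, write $D$ as $y^2=x^3+\alpha x+\beta$. Then $p_1=(v,w)$ and $p_2=(v,-w)$, and $\wt D$ is obtained by adjoining $z=\sqrt{x-v}$. Write $\wt p_i=(x_i,y_i,z_i)$ for $i\geq 3$. These coordinates are unique up to a common sign of the $z_i$, and up to the action of $\Gm$ with weights $2,3,1,4,6$ on $x,y,z,\alpha,\beta$.

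Let $F$ be the polynomial of weight $g-8$ that has the form $\alpha^j(3v^2+\alpha)$ or $\alpha^j(2\alpha v+3\beta)$. The form
\[\frac{F}{\prod_{i\in T}z_i}\;d\alpha\wedge d\beta\wedge\frac{dv}{w}\wedge\bigwedge_{i=3}^n\frac{dx_i}{y_i}\]
has weight $(g-8)-4+10-(n-1)=0$. Its contraction with the Euler vector field descends to a non-zero rational $d$-form $\omega$ on $N$, with character $\chi_T$.

To bound the norm, put $u=x+(1+\lambda)/3$ and restrict to the curves $y^2=u(u-1)(u-\lambda)$. Every elliptic curve occurs for some $\lambda$ in
\[\Lambda=\{|\lambda|\leq 1,\ \operatorname{Re}\lambda\leq 1/2\}.\]
Let $\nu$ be the $u$-coordinate of $p_1$. We have
\[\alpha=-\tfrac13(\lambda^2-\lambda+1),\qquad\beta=-\tfrac1{27}(2\lambda^3-3\lambda^2-3\lambda+2).\]
On this family, the contraction replaces $d\alpha\wedge d\beta$ with $4\alpha\,d\beta-6\beta\,d\alpha$, which is divisible by $\lambda$. The polynomial $F$ has degree at most two in $\nu$. It vanishes at $\lambda=\nu=0$, where $v=-1/3$. Hence
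\[|F|\ll(|\lambda|+|\nu|)(1+|\nu|).\]

Let $\mathsf L$ be $1$ plus the sum of the absolute values of the logarithms of $|\lambda|$, $|\nu|$, $|\nu-1|$ and $|\nu-\lambda|$. Integration over a point $p_i$ with $i\notin B\cup T$ gives $J(\lambda)\ll\mathsf L$. For $i\in T$, the M\"obius transformation sending $0,\nu,1$ to $0,1,\infty$ gives
\[\int_\CC\frac{|du|^2}{|u(u-1)(u-\lambda)(u-\nu)|}=\frac{1}{|\nu(1-\lambda)|}\,J\!\left(\frac{\lambda(1-\nu)}{\nu(1-\lambda)}\right)\ll\frac{\mathsf L}{|\lambda|+|\nu|}.\]
Here we used \eqref{eq:J} and $|1-\lambda|\geq 1/2$. Since $|\lambda|(1+|\nu|)\leq|\lambda|+|\nu|$, the squared norm of $\omega$ is at most a constant multiple of
\[\int_{\Lambda\times\CC}\frac{\mathsf L^{n-2}\,|d\lambda|^2\,|d\nu|^2}{|\nu(\nu-1)(\nu-\lambda)|}.\]
The integrand has simple poles along lines with normal crossings, up to logarithmic factors, and it decays like $|\nu|^{-3}$ at infinity, again up to logarithms. So the integral is finite.
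\end{proof}

\subsection{Evaluation on Prym and spin cycles}
We can now prove the negative half of the main theorem.

\begin{theorem}\label{thm:nontaut}
There are algebraic cycles with non-tautological cohomology class on $\cR_g$ and $\cS_g^+$ for all $g\geq 7$, and on $\cS_g^-$ for $g=9$ and all $g\geq 11$. For odd $g\geq 7$ and $2\leq k\leq(g+1)/2$, the component $\RH_g^k$ is such a cycle.
\end{theorem}

\begin{proof}
In case (i) of Lemma \ref{lem:forms}, the number $n=g+1$ is even, and \eqref{eq:Phi} gives
\[\Phi([\RH_g^k])=c\,(-1)^k\binom{g-3}{k-2},\]
where $c=1$ if $2k=n$ and $c=2$ otherwise. This is non-zero for $k\geq 2$. In case (ii) we get $\Phi([\cB_1^0])=2$. This proves the claims about $\cR_g$.

For spin curves, put $a=n-b-t$. By \eqref{eq:Phi}, the number $\Phi(\cB_h(\varphi_s))$ is the coefficient of $x^s$ in
\begin{align*}
\sum_\epsilon\chi_T(\epsilon)&(-1)^{k(\epsilon)}(1-x)^{2k(\epsilon)}(1+x)^{2n-2k(\epsilon)}\\
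&=(-1)^{b/2}(1-x^2)^b\bigl((1+x)^2+(1-x)^2\bigr)^t\bigl((1+x)^2-(1-x)^2\bigr)^a\\
&=(-1)^{b/2}\,2^{t+2a}\,x^a(1-x^2)^b(1+x^2)^t.
\end{align*}
The coefficient of $x^a$ is non-zero, and the coefficient of $x^{a+2}$ is non-zero when $b\neq t$. By Proposition \ref{prop:fourier} and Lemma \ref{lem:transform}, the class of $\Theta_h^a$ is not tautological, and neither is the class of $\Theta_h^{a+2}$ when $b\neq t$.

These two cycles lie on different components of the spin moduli space. So both components carry a non-tautological cycle when $b\neq t$, that is, for odd $g\geq 9$ and for even $g\geq 12$. When $b=t$, the number $(n-a)/2=b$ is even, so $\Theta_h^a$ lies on $\cS_g^+$. This covers $g=7$ and all even $g\geq 8$.
\end{proof}

\section{The Chow ring of $\cR_5$}\label{sec:five}

This section is devoted to the following result.

\begin{theorem}\label{thm:five}
The ring $A^*(\cR_5)$ is tautological, and it is isomorphic to $\QQ[\kappa_1]/(\kappa_1^4)$.
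\end{theorem}

From now on, an isomorphism $\eta^2\simeq\cO_C$ is part of the data of a Prym curve, so that there is a universal $\eta$. Its first Chern class is torsion. It therefore makes no contribution to the Grothendieck--Riemann--Roch formula (GRR). We denote a vector bundle on a moduli stack by its fibre.

\subsection{Frames}
We will apply the next lemma to every non-hyperelliptic stratum.

\begin{lemma}\label{lem:frames}
Let $X$ be a reduced Deligne--Mumford quotient stack with vector bundles $E_1,\ldots,E_r$. Let $P\to X$ be a composite of the frame bundles of the $E_i$ and of torsors under vector bundles. Suppose that $P$ is irreducible and that $A_*(P)=\QQ\cdot[P]$. Then $X$ is irreducible, and $A_*(X)$ is generated by $[X]$ under the action of the Chern classes of the $E_i$.
\end{lemma}

\begin{proof}
By homotopy invariance and \cite[Theorem 2]{Vis}, the group $A_*(P)$ is the quotient of $A_*(X)$ by the images of the Chern classes of positive degree. The claim follows by induction on the codimension.
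\end{proof}

The hypothesis on $P$ holds for affine space. It passes to non-empty open subsets, to torsors under vector bundles, and to torsors under split tori.

\subsection{Hyperelliptic and trigonal curves}

\begin{lemma}\label{lem:hyp}
The class $[\RH_g^1]$ is tautological for every $g$. For $g=5,6$, every class on $\cR_g$ supported on the hyperelliptic locus is tautological.
\end{lemma}

\begin{proof}
On the square of the universal curve, the locus where $\eta\simeq\cO_C(p-q)$ has the expected codimension $g$, and it is finite over its image $\RH_g^1$. The first claim follows from Porteous' formula and GRR; see also \cite[Lemma 2.3]{CR6}.

Each $\RH_g^k$ is a finite image of $\cM_{0,2g+2}$, so its Chow group is spanned by its fundamental class. For $g=5,6$ there are three components, and the sum of their classes is tautological \cite{Mum83}. Apply to $[\RH_g^1]$ the operator of \S\ref{sub:corr} defined by the Weil pairing. On even sets of Weierstrass points this pairing is $(-1)^{|S\cap S'|}$. We obtain the tautological class
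\[\sum_k\bigl(2(g+1-2k)^2-(g+1)\bigr)[\RH_g^k].\]
The coefficients for $k=2$ and $k=3$ differ, so all three classes are tautological.
\end{proof}

\begin{remark}
The second claim is \cite[Corollary 2.4]{CR6}. The argument given there uses the unweighted correspondence $(\eta_1,\eta_2)\mapsto\eta_1\eta_2$. That operator equals $u^*u_*-\mathrm{id}$, where $u\colon\cR_g\to\cM_g$, so it appears to give no new relation; this is why we use the Weil pairing. According to its introduction, \cite{CR6} applies the same strategy to the bielliptic components in genus $6$. The Weil pairing serves there too: it sends $[\cB_1^0]$ to $4\sum_k[\cB_1^k]-u^*[\cB_1]$, which separates the non-invariant component from the others.
\end{remark}

\begin{lemma}\label{lem:trig}
On the complement of the hyperelliptic locus in $\cR_5$, every class supported on the trigonal locus is tautological.
\end{lemma}

\begin{proof}
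Let $\mathcal T\subset\cM_5$ be the locus of trigonal curves $f\colon C\to\PP^1$, and put $H=f^*\cO(1)$. Clifford's theorem gives $h^0(H^2)=3$, so every divisor in $|H^2|$ is a sum of two fibres. Such a sum is twice a divisor only if the two fibres coincide. Hence $h^0(\eta H)=0$. Both $f_*\eta$ and $f_*\cO_C$ have degree $-7$, so
\[\cE=f_*\eta\simeq\cO(-2)^{\oplus2}\oplus\cO(-3),\qquad\cF=f_*\cO_C/\cO\simeq\cO(-3)\oplus\cO(-4).\]

Multiplication gives a map $\phi\colon\Sym^2\cE\to\cF$. The curve $C$ embeds in the ruled surface of lines in $\cF^\vee$, with projection $\varpi$ and tautological subbundle $\cO_\varpi(-1)$. The relative Beilinson resolution of $\eta\omega_f$ is
\[0\longrightarrow\varpi^*\cE\otimes\cO_\varpi(-1)\xrightarrow{\ \phi\ }\varpi^*\cE^\vee\longrightarrow\eta\omega_f\longrightarrow0.\]
Conversely, take any $\phi$ whose determinant defines a smooth connected curve. This is a trigonal curve of genus $5$. By symmetry, the cokernel is a line bundle $\eta\omega_f$ with square $\omega_f^2$. We have $f_*\eta\simeq\cE$, so $\eta$ is non-trivial.

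On a $\mu_2$-gerbe over $\mathcal T$, the target of $f$ is the projectivisation of a rank two bundle with trivial determinant. Choose a frame of this bundle. Also frame the graded pieces of the Harder--Narasimhan filtrations of $\cE$ and $\cF$, and split both filtrations. The map $\phi$ determines all these data up to scalars. So the space $P$ of choices is a torsor under a split torus over an open subset of the vector space of maps $\phi$, and Lemma \ref{lem:frames} applies.

The framed bundles come from the gerbe over $\mathcal T$, except for the two pieces $H^0(\eta H^2)$ and $H^1(\eta H)$ of $\cE$. By GRR, the Chern classes of these two also come from $\mathcal T$. The ring $A^*(\mathcal T)$ is generated by $\kappa_1$ \cite[Theorem 1.1]{CLH}. Thus the preimage of $\mathcal T$ is irreducible, and its Chow ring is generated by $\kappa_1$. Its fundamental class is the pullback of a divisor class on $\cM_5$, which is a multiple of $\kappa_1$.
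\end{proof}

Let $\cR^\circ\subset\cR_5$ be the locus of curves that are neither hyperelliptic nor trigonal. Their canonical models are complete intersections of three quadrics. On $\cR^\circ$ we write
\[L=K\eta,\qquad V=H^0(L),\qquad W=H^0(K),\qquad I=\ker\bigl(\Sym^2W\to H^0(K^2)\bigr).\]
The bundles $V,W,I$ have ranks $4,5,3$, and their Chern classes are tautological. By Riemann--Roch, $L$ is very ample unless $\eta$ is a difference of two effective divisors of degree two.

\subsection{Curves with very ample Prym-canonical bundle}
Let $\cR^{\mathrm{va}}\subset\cR^\circ$ be the open locus where $L$ embeds $C$ in $\PP^3$, as a curve of degree $8$.

\begin{lemma}\label{lem:cubic}
For $(C,\eta)\in\cR^{\mathrm{va}}$, the curve $C\subset\PP^3$ lies on no surface of degree at most three.
\end{lemma}

\begin{proof}
The curve is non-degenerate. A smooth curve of degree $8$ and genus $5$ on an integral quadric has type $(2,6)$ on a smooth quadric, so it is hyperelliptic. It remains to exclude integral cubics $X$, of which there are three kinds \cite[\S9.2]{Dol}.

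If $X$ is not normal, its normalisation is a cubic scroll in $\PP^4$, possibly a cone, and $C$ lifts to it. Since $h^0(L)=4$, the lift lies in a hyperplane section. This has degree three, a contradiction.

If $X$ is a cone over a smooth plane cubic, projection from the vertex shows that $3$ divides $7$ or $8$.

Otherwise $X$ has rational double points. Let $\wt X$ be its minimal resolution, with hyperplane class $H=-K_{\wt X}$, and put $M=C-H$. By adjunction, $H^0(M)\to H^0(K)$ is an isomorphism. The kernel of $H^0(2M)\to H^0(K^2)$ is $H^0(C-2H)$, which vanishes by the sequence
\[0\to\cO(-2H)\to\cO(C-2H)\to\eta\to0.\]
So every quadric in $I$ vanishes on the image of the map $\wt X\dashrightarrow\PP^4$ given by $|M|$. This image is then the canonical curve, which is impossible because $\wt X$ is rational.
\end{proof}

\begin{proposition}\label{prop:va}
The ring $A^*(\cR^{\mathrm{va}})$ is generated by tautological classes.
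\end{proposition}

\begin{proof}
By Lemma \ref{lem:cubic}, the only non-zero groups $H^i(\cI_C(j))$ with $0\leq j\leq3$ are $H^2(\cI_C)=W^\vee$ and
\[G=H^1(\cI_C(2))=\coker\bigl(\Sym^2V\to H^0(K^2)\bigr).\]
The bundle $G$ has rank two and tautological Chern classes. Let $P$ be the bundle of frames of $V$, $W$ and $G$. It is smooth and irreducible of dimension $12+16+25+4=57$. By Lemma \ref{lem:frames}, it suffices to show that $A^*(P)=\QQ$.

Over $P$, Beilinson's spectral sequence \cite{Bei} for $\cI_C(3)$ gives a canonical resolution
\[0\longrightarrow\cO^{\oplus5}\xrightarrow{\ \phi\ }\Omega^1_{\PP^3}(2)^{\oplus2}\longrightarrow\cI_C(4)\longrightarrow0.\]
Since $H^0(\Omega^1(2))=\bigwedge^2V$, the map $\phi$ is a pair of linear maps $\phi_1,\phi_2\colon\CC^5\to\bigwedge^2V$.

Let $\cU\subset\mathbb A^{60}$ be the open set of pairs whose degeneracy scheme is a smooth connected curve $C$, neither hyperelliptic nor trigonal. By the Hilbert--Burch theorem, every such pair gives a resolution as above. In particular $C$ is linearly normal, of degree $8$ and genus $5$. Let $\cU'\subset\cU$ be the reduced closed locus where $\cO_C(2)\simeq K^2$. To lift $\phi\in\cU'$ to $P$ is to choose isomorphisms $\cO_C(2)\simeq K^2$ and $\coker\phi\simeq\cI_C(4)$. So $P\to\cU'$ is a $\Gm^2$-torsor, and $\cU'$ is smooth and irreducible of dimension $55$.

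We claim that, for $\phi\in\cU'$, the images of $\phi_1$ and $\phi_2$ span a hyperplane of $\bigwedge^2V$. Dualising the resolution shows that the kernel of $\phi|_C$ is the subbundle $K^{-1}\subset\cO_C^{\oplus5}$ defining the canonical embedding. Represent a point of $C$ by $p\in V^\vee$ and by $x\in\CC^5$ in the two embeddings. Contraction with $p$ kills $\phi_1(x)$ and $\phi_2(x)$, so both lie in $\bigwedge^2p^\perp$. They are independent: otherwise a whole line of $\PP^3$ would kill them, and this line would lie in $C$. Hence they span $\ell\wedge p^\perp$ for a unique line $\ell\subset p^\perp$.

These lines form a subbundle $\cN$ of $M_L=\ker(V\otimes\cO_C\to L)$, and $(K^{-1})^{\oplus2}\simeq\cN\otimes(M_L/\cN)$. Taking determinants gives
\begin{equation}\label{eq:N}
\cN\simeq LK^{-2}\simeq L^{-1}.
\end{equation}
As $C$ lies on no quadric, $\Hom(L^{-1},M_L)=\bigwedge^2V$, where $v\in\bigwedge^2V$ acts by the contraction $p\mapsto p\lrcorner v$. Contracting with $p$ also shows that $v\wedge\ell\wedge p^\perp=0$ if and only if $p\lrcorner v\in\ell$. The vectors $x$ span $\CC^5$. So the orthogonal of the images of $\phi_1$ and $\phi_2$ under the wedge product is $\Hom(L^{-1},\cN)$. This is a line by \eqref{eq:N}, which proves the claim.

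Let $\Sigma\subset\cU\times\PP^5$ be the set of pairs $(\phi,[v])$ with $v\wedge\phi_1=v\wedge\phi_2=0$. It is open in a vector bundle of rank $50$ over $\PP^5$, so it is irreducible of dimension $55$. Its image in $\cU$ is closed and contains $\cU'$, hence equals $\cU'$. By the claim, $\Sigma\to\cU'$ is bijective. It is an isomorphism because $\cU'$ is smooth.

Thus $A^*(P)$ is generated by the hyperplane class of $\PP^5$. Over $P$, the isomorphism \eqref{eq:N} is canonical, and it trivialises the line $\CC v$. So this class vanishes.
\end{proof}

\subsection{The difference divisor}
Let $\cX\to\cR^\circ$ parametrise ordered pairs $(D_0,D_\infty)$ of effective divisors of degree two on $C$. Let $\cY\subset\cX$ be the reduced locus where $\eta\simeq\cO_C(D_0-D_\infty)$. The projection $\rho\colon\cY\to\cR^\circ$ is proper, with image $\cR^\circ\smallsetminus\cR^{\mathrm{va}}$.

Let $R\subset A^*(\cX)$ be the ring of classes whose pullback to the fourth power of the universal curve is a polynomial in $\kappa$-classes, $\psi$-classes and diagonals. Such classes push forward to tautological classes on $\cR^\circ$ \cite{Fab}.

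On $\cY$ the divisors $D_0$ and $D_\infty$ are disjoint, because $C$ is not hyperelliptic. For $j\in\{0,\infty\}$ we have vector bundles
\[F=H^0(2D_\infty-2D_0),\qquad W_j=H^0(K-2D_j),\qquad\Lambda_j=H^0(K-D_j)/W_j,\]
of ranks $1$, $2$ and $1$. Their Chern classes are restrictions of elements of $R$. For $F$, this holds because $F^2$ is the norm of $\cO(2D_\infty-2D_0)|_{D_0}$. For the others it follows from GRR, since $H^1(K-D_j)$ is trivial and $H^1(K-2D_j)$ is the sum of a trivial bundle and $F^{\pm1}$.

Choose a generator $f$ of $F$ and a basis $x_1,x_2$ of $W_\infty$. The forms $y_i=fx_i$ are a basis of $W_0$, and
\[Q=x_1y_2-x_2y_1\in I.\]
This quadric spans a subbundle $F\otimes\det W_\infty\subset I$. It has rank four if $W_0\cap W_\infty=0$, and rank three otherwise.

The plane defined by $W_j$ lies in $Q$. It meets $C$ in a finite scheme containing $2D_j$, so $I/Q$ restricts isomorphically to the pencil of conics with base scheme $2D_j$. This pencil contains the double line through $D_j$. We obtain two subbundles $\Lambda_j^2\subset I/Q$. Let $\cZ\subset\cY$ be the reduced locus where they coincide. It is the zero set of a section of a line bundle whose class lies in $R$.

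On $\cZ$, let $q\in I$ lift a generator of the common subbundle. Then $q\equiv\ell_j^2$ modulo the ideal $(W_j)$, for suitable $\ell_j\in H^0(K-D_j)$. The forms $\ell_0$ and $\ell_\infty$ agree up to sign modulo $W_0+W_\infty$. So there is $\ell\in H^0(K-D_0-D_\infty)$ with
\begin{equation}\label{eq:ell}
q\equiv\ell^2\not\equiv0\pmod{(W_j)}\qquad\text{for }j=0,\infty.
\end{equation}

\begin{definition}
We divide $\cZ$ into three reduced strata:
\begin{itemize}
\item $\cZ_1$, where $Q$ has rank four and $q$ does not vanish at its vertex;
\item $\cZ_2$, where $Q$ has rank four and $q$ vanishes at its vertex;
\item $\cZ_3$, where $Q$ has rank three.
\end{itemize}
\end{definition}

The union $\cZ_2\cup\cZ_3$ is the zero set of the coefficient of $t$ in $\det(Q+tq)$. This coefficient is again a section of a line bundle whose class lies in $R$.

\begin{lemma}\label{lem:Z23}
A point of $\cY$ lies in $\cZ_3$ if and only if $D_0+D_\infty$ is a theta characteristic with two independent sections. Moreover,
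\[\dim\cZ_2\leq9,\qquad\dim\rho(\cZ_2)\leq8,\qquad\rho(\cZ_2)\subseteq\rho(\cZ_3).\]
\end{lemma}

\begin{proof}
On $\cZ_3$, a generator $w$ of $W_0\cap W_\infty$ has divisor $2D_0+2D_\infty$. By \eqref{eq:ell}, the sections $w$ and $\ell$ of $K-D_0-D_\infty$ are independent. Conversely, given such $w$ and $\ell$, the differential $r=\ell^2/w$ is holomorphic. The quadric $\ell^2-wr$ then lies in $I$ and satisfies \eqref{eq:ell}.

On $\cZ_2$, the surface $Q=q=0$ is a cone over a curve $E\subset\PP^3$. It is smooth along its ample Cartier divisor $C$, so its singularities are isolated. Thus $E$ is a smooth curve of genus one, and projection from the vertex is a double cover $\pi\colon C\to E$. By \eqref{eq:ell}, the line spanned by $D_j$ is a ruling of the cone, so $D_j=\pi^*p_j$ for a point $p_j\in E$. The bielliptic locus has dimension $8$, which gives the two bounds.

Translating both $p_j$ by the same element of $\Pic^0(E)$ does not change $\eta$. We can arrange in this way that $2p_0+2p_\infty$ is a hyperplane section of $E$. By the first claim, the resulting point lies in $\cZ_3$.
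\end{proof}

\begin{lemma}\label{lem:strata}
The strata $\cY\smallsetminus\cZ$, $\cZ_1$ and $\cZ_3$, when non-empty, are irreducible of dimensions $11$, $10$ and $9$. The Chow group of each is generated by its fundamental class under the action of $R$. For $\cZ_3$, the action of the $\kappa$-classes suffices.
\end{lemma}

\begin{proof}
In each case we choose a basis of $W$, together with the following data.

On $\cY\smallsetminus\cZ$, choose $f,x_1,x_2$, forms $\ell_j$ lifting generators of $\Lambda_j$, and quadrics $q_j\in I$ lifting $\ell_j^2$. Then $I$ has the basis
\[x_1y_2-x_2y_1,\qquad q_0\in\ell_0^2+(y_1,y_2),\qquad q_\infty\in\ell_\infty^2+(x_1,x_2).\]

On $\cZ_1$ we have $W=W_0\oplus W_\infty\oplus\CC\ell$, and $\CC\ell=H^0(K-D_0-D_\infty)\simeq\Lambda_0$. Choose $f,x_1,x_2,\ell$, a quadric $q$ satisfying \eqref{eq:ell}, and a third generator $q'$. Then $I$ has the basis
\[x_1y_2-x_2y_1,\qquad\ell^2+\textstyle\sum c_{ik}x_iy_k,\qquad q'.\]

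On $\cZ_3$, choose $f$, a generator $w$ of $W_0\cap W_\infty$, a form $\ell\in H^0(K-D_0-D_\infty)$ lifting a generator of $\Lambda_0$, and a third generator $q'$. Put $x=w/f$, $y=fw$ and $r=\ell^2/w$. Then $I$ has the basis
\[xy-w^2,\qquad\ell^2-wr,\qquad q'.\]

Conversely, take linear forms and quadrics on $\PP^4$ of one of these three shapes. Impose the open conditions that they cut out a smooth curve $C$, and that the forms which were independent above remain so. Then $C$ is a canonical curve, and it misses the singular locus of the first quadric. The fibres of $f=y_i/x_i$ over $0$ and $\infty$ are the intersections of $C$ with the planes $y_1=y_2=0$ and $x_1=x_2=0$. In the third case, use $f=y/w$ and the planes $y=w=0$ and $x=w=0$.

Each of these two fibres is the intersection of a conic with a double line. As a divisor on $C$, it is therefore twice the divisor cut out by the line. So we recover a point of the stratum and all the choices, once we fix an isomorphism $\cO_C(1)\simeq K$.

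In each case, the space $P$ of choices is thus a $\Gm$-torsor over an open subset of a vector bundle torsor over an open subset of affine space. Its dimension is $49$, $45$ or $41$, and its relative dimension over the stratum is $38$, $35$ or $32$. Lemma \ref{lem:frames} proves the claims, apart from the last one.

On $\cZ_3$, let $\alpha,\beta,\gamma$ be the first Chern classes of $W_0\cap W_\infty$, $F$ and $\Lambda_0$. Pass to the finite flat cover on which the points of $D_0$ and $D_\infty$ are ordered. The pencil $|D_0+D_\infty|$ has no base points, because $C$ has gonality four. So $r$ is non-zero at all four points, and its values there depend on $\ell$ only modulo $w$. Also, $x$ is non-zero on $D_0$ and $y$ is non-zero on $D_\infty$. Hence the $\psi$-classes satisfy
\[\psi=2\gamma-\alpha=\alpha-\beta\ \text{ on }D_0,\qquad\psi=2\gamma-\alpha=\alpha+\beta\ \text{ on }D_\infty.\]
It follows that $\beta=0$ and $\psi=\gamma=\alpha$. The section $w$ gives $K=\alpha+2D_0+2D_\infty$ on the universal curve. Multiplying by $K$ and pushing forward yields $\kappa_1=16\alpha$. The remaining framed bundles are $W$ and the line bundle spanned by $q'$, which has class $c_1(I)-2\alpha-2\gamma$. So all the Chern classes involved are polynomials in the $\kappa$-classes.
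\end{proof}

\begin{proposition}\label{prop:difference}
The image of $\rho_*\colon A_*(\cY)\to A_*(\cR^\circ)$ consists of tautological classes.
\end{proposition}

\begin{proof}
The stack $\cX$ is smooth of dimension $16$. In it, $\cY$ is the degeneracy locus where $\eta(D_\infty-D_0)$ has a section, which has expected codimension $5$. So every component of $\cY$ has dimension at least $11$, and every component of $\cZ$ has dimension at least $10$. By Lemmas \ref{lem:Z23} and \ref{lem:strata}, both are irreducible of exactly these dimensions.

By Porteous' formula and GRR, the class of $\cY$ in $\cX$ lies in $R$. Thus $\rho_*(R\cdot[\cY])$ is tautological. The equation of $\cZ$ shows that $[\cZ]\in R\cdot[\cY]$, so $\rho_*(R\cdot[\cZ])$ is tautological too.

The equation of $\cZ_2\cup\cZ_3$ defines a $9$-dimensional cycle whose class lies in $R\cdot[\cZ]$. It contains $\cZ_3$ with positive multiplicity. Its other components push forward to zero, because $\dim\rho(\cZ_2)\leq8$. Hence $\rho_*[\cZ_3]$ is tautological. By the last claim of Lemma \ref{lem:strata}, so is all of $\rho_*A_*(\cZ_3)$.

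The closed substacks $\cZ_2\cup\cZ_3$ and $\cZ_3$ have the same image under $\rho$, and proper surjections are surjective on rational Chow groups. So $\rho_*A_*(\cZ_2\cup\cZ_3)=\rho_*A_*(\cZ_3)$. Finally, by excision and Lemma \ref{lem:strata}, the group $A_*(\cY)$ is spanned by $R\cdot[\cY]$, $R\cdot[\cZ]$ and the classes supported on $\cZ_2\cup\cZ_3$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By excision and Propositions \ref{prop:va} and \ref{prop:difference}, the ring $A^*(\cR^\circ)$ is generated by tautological classes. Lemmas \ref{lem:trig} and \ref{lem:hyp} extend this to $\cR_5$. Pullback from $\cM_5$ is injective, and the tautological ring of $\cM_5$ is $\QQ[\kappa_1]/(\kappa_1^4)$ \cite{Fab}.
\end{proof}

\begin{proof}[Proof of the main theorem]
The negative statements are Theorem \ref{thm:nontaut}. The class $[\RH_g^1]$ is tautological by Lemma \ref{lem:hyp}, and the isomorphism of modules is Proposition \ref{prop:fourier}.

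The ring $A^*(\cR_2)$ is $\QQ$, because $\cR_2$ is a finite image of $\cM_{0,6}$. The ring $A^*(\cR_g)$ is tautological for $g=3,4,6$ by \cite[Theorems I.1 and I.3]{CR6}, and for $g=5$ by Theorem \ref{thm:five}. Since $A^*(\cM_g)$ is tautological for $g\leq6$, Proposition \ref{prop:fourier} shows that $A^*(\cS_g^+)$ and $A^*(\cS_g^-)$ are tautological in this range.
\end{proof}

\end{document}
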